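\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist{itemsep=1pt,topsep=3pt}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Fary}{F\'ary}

\title{\MakeUppercase{Collinear Sets Are Free in Convex Drawings and on Parallel Lines}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dujmovi\'c, Frati, Gon\c{c}alves, Morin, and Rote proved that the vertices on a line in a plane straight-line drawing can be moved to arbitrary positions on that line. We strengthen this theorem in two directions. First, if the given drawing is strictly convex, then the new one can be made strictly convex as well, even when the points at which edges cross the line are also prescribed. Such a drawing can be computed in polynomial time. Second, we determine the line arrangements to which the theorem extends. The vertices and crossing points on all lines can be prescribed simultaneously, for every drawing in which no vertex or edge meets two lines, if and only if the lines are parallel.
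\end{abstract}

\section{Introduction}

A \emph{\Fary\ drawing} of a planar graph has straight edges and no crossings. A set $S$ of vertices is \emph{collinear} if some \Fary\ drawing puts it on a line. It is \emph{free} if every set of $|S|$ points is the image of $S$ in some \Fary\ drawing. Answering a question of Ravsky and Verbitsky~\cite{RV}, Dujmovi\'c, Frati, Gon\c{c}alves, Morin, and Rote~\cite{DFGMR} proved that every collinear set is free. They showed that the vertices on a line can be moved to any positions in the same order, while the points where edges cross the line are brought within any $\epsilon>0$ of given targets. Their theorem concerns one line and gives no control over the shapes of the faces. We remove both restrictions.

Let $Y$ be the $y$-axis, and let $L$ and $R$ be the open halfplanes to its left and right. We use the same letters for the sets of vertices that they contain. A plane drawing $G$ with polygonal edges is \emph{proper} if every edge not contained in $Y$ meets $Y$ in at most one point, where it either ends or crosses $Y$. The \emph{trace} of $G$ is the sequence $r_1,\ldots,r_k$ of vertices on $Y$ and edges crossing $Y$, from bottom to top. A \emph{redrawing} of $G$ is a plane drawing of the same graph with the same faces, the same outer face, the same sets $L$ and $R$, and the same trace. It \emph{realizes} $y_1<\cdots<y_k$ if each $r_i$ meets $Y$ at $(0,y_i)$. A \Fary\ drawing is \emph{strictly convex} if every face, including the outer one, is bounded by a convex polygon without angles equal to $\pi$.

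\begin{defn}\label{def:adm}
A proper drawing $G$ with vertices on both sides of $Y$ is \emph{admissible} if:
\begin{enumerate}[label=(A\arabic*)]
\item $G$ is internally $3$-connected, that is, it is $2$-connected and every nonempty set of interior vertices has at least three neighbours outside the set;
\item $G[L]$ and $G[R]$ are connected;
\item every vertex on $Y$ has a neighbour in $L$ and a neighbour in $R$;
\item the outer cycle meets $Y$ in exactly two points.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:convex}
For a proper drawing $G$ with vertices on both sides of $Y$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $G$ has a strictly convex redrawing.
\item $G$ is admissible.
\item Every sequence $y_1<\cdots<y_k$ is realized by a strictly convex redrawing of $G$.
\end{enumerate}
For rational $y_1,\ldots,y_k$, a redrawing as in \textup{(iii)} with rational coordinates can be computed in time polynomial in the bit length of the input.
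\end{thm}

The targets do not have to be collinear.

\begin{cor}\label{cor:free}
Let $G$ be admissible, and let $p_1,\ldots,p_k$ be points with increasing $y$-coordinates. Then $G$ has a strictly convex drawing, with the same faces, in which each vertex $r_i$ is at $p_i$ and each edge $r_i$ passes through $p_i$.
\end{cor}

Now let $\A$ be a finite set of lines. A point on two or more of them is a \emph{node}. A \Fary\ drawing is \emph{$\A$-simple} if no vertex or edge meets two lines of $\A$. Such a drawing has a trace on each line. Choose a new position for every element of every trace, preserving the order of trace elements and nodes along each line. The drawing is \emph{$\A$-free} if every such choice is realized by a \Fary\ redrawing, in which each vertex stays on its line or in its cell of the arrangement.

\begin{thm}\label{thm:lines}
Every $\A$-simple \Fary\ drawing is $\A$-free if and only if the lines of $\A$ are parallel.
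\end{thm}

The restriction to $\A$-simple drawings is needed even for two parallel lines. If three edges with a common end cross both lines, then their six crossing points must lie on three concurrent lines.

\subsection{Applications and Related Work}

Free sets are used for untangling, universal point subsets, and simultaneous drawings; see the survey by Dujmovi\'c and Morin~\cite{DM}. Corollary~\ref{cor:free} gives convex versions of such results. For example, suppose that $s$ vertices are collinear in a strictly convex drawing of $G$. Then any straight-line drawing of $G$, possibly with crossings, can be untangled into a \emph{strictly convex} drawing while keeping $\sqrt s$ vertices fixed. As in~\cite{Bose,RV}, one applies the Erd\H{o}s--Szekeres theorem to the order of these vertices in a generic direction.

\paragraph{One line.}
Da Lozzo et al.~\cite{DaLozzo} characterized collinear sets by means of curves, and prescribed both vertices and crossing points for planar $3$-trees. The proof in~\cite{DFGMR} begins by triangulating the graph, and it loses control of the faces at that step. Tutte's theorem~\cite{Tutte} can be applied to each side of $Y$ separately, but this bends the edges that cross $Y$. Hong and Nagamochi~\cite{HN} construct convex drawings in which one coordinate of every vertex is prescribed; see also~\cite{Kleist}. That result can keep vertices on $Y$, but it does not control their positions along $Y$. The one-line case of Theorem~\ref{thm:lines} is the statement with $\epsilon=0$ that is asked for in~\cite{DFGMR}.

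\paragraph{Several lines.}
Mchedlidze, Radermacher, and Rutter~\cite{MRR} showed that a plane graph can be straightened together with a stretchable pseudoline arrangement when every edge lies on a pseudoline or meets the arrangement at most once. Radermacher, Rutter, and Stumpf~\cite{RRS} treat parallel lines without this restriction on the edges. In both papers the positions along the lines are chosen by the construction. Theorem~\ref{thm:lines} addresses the case in which they are given.

\subsection{Proof Outline}

We send $Y$ to infinity, separately for its two sides. An edge through a given point of $Y$ becomes an edge with a given direction, as in the theory of parallel redrawings (see, e.g.,~\cite{Streinu}), so the prescribed crossings become linear equations.

In Section~\ref{sec:adm} we place the vertices of each side by a formula that follows its block tree and depends linearly on positive variables. In a suitable limit, each nonzero column of the resulting system has exactly one positive entry and has sum zero. The system is then the balance equation of a Markov chain. Internal $3$-connectivity makes the chain irreducible, which gives a positive solution. The formula is designed so that every interior vertex ends up inside the convex hull of its neighbours, and Tutte's theorem gives planarity and convexity. The proof does not use the results of~\cite{DFGMR}.

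In Section~\ref{sec:par} we draw a strip around each of several parallel lines, shear consecutive strips in opposite directions, and join them by a fixed point argument. Section~\ref{sec:cross} gives a counterexample at any node of any arrangement.

\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple. An \emph{interior} vertex is one that is not on the outer face. We use two standard forms of Tutte's theorem.

\begin{thm}[\cite{Tutte,Floater,GGT}]\label{thm:tutte}
Let $G$ be an internally $3$-connected plane graph. Place its vertices so that the outer cycle is drawn as a convex polygon and every interior vertex is a convex combination, with positive coefficients, of its neighbours.
\begin{enumerate}[label=(\alph*)]
\item If the polygon is strictly convex, the result is a strictly convex drawing with the faces of $G$.
\item If all inner faces are triangles and no inner edge is mapped into the boundary of the polygon, the result is a \Fary\ drawing with the faces of $G$.
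\end{enumerate}
\end{thm}

Part (a) is usually stated for $3$-connected graphs, and the version above follows by induction. A separating pair consists of two nonconsecutive outer vertices on a common inner face, and we split the graph and the polygon along the chord between them.

\begin{obs}\label{obs:adm}
Let $G$ be a $2$-connected \Fary\ drawing that has vertices on both sides of $Y$ and satisfies \textup{(A4)}. If every interior vertex lies in the interior of the convex hull of its neighbours, then $G$ is admissible.
\end{obs}

\begin{proof}
The convex hull of a nonempty set $W$ of interior vertices and its neighbours has at least three corners, and none of them is in $W$. This gives (A1). By (A4), the outer cycle consists of one arc on each side of $Y$, and (A3) follows. From an interior vertex in $L$ we can always move to a neighbour further left, so we eventually reach the left arc. The same argument for $R$ completes the proof of (A2).
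\end{proof}

\subsection{Sending the Line to Infinity}

For a point $u=(x,y)$ not on $Y$, let
\[
P(u)=(a(u),b(u))=(1/|x|,\;y/|x|).
\]
We also write $q(t)=(1,t)$ and $h_t(a,b)=b-ta$. On each of $L$ and $R$, the map $P$ is a projective bijection onto the halfplane $a>0$. It takes the segment from $u$ to $(0,t)$ to the ray from $P(u)$ in direction $q(t)$, and it takes vertical lines to vertical lines. The direction from $(0,t)$ to $u$ is
\begin{equation}\label{eq:dir}
(-1,\,h_t(P(u)))\ \text{ if }u\in L,\qquad (1,\,h_t(P(u)))\ \text{ if }u\in R.
\end{equation}
Hence the segment from $u\in L$ to $v\in R$ contains $(0,t)$ exactly when $h_t(P(u)+P(v))=0$.

A projective map that preserves $Y$ and its two sides acts in these coordinates as
\begin{equation}\label{eq:proj}
P\mapsto AP+c\ \text{ on }L,\qquad P\mapsto AP-c\ \text{ on }R,
\end{equation}
for an invertible matrix $A$ and a vector $c$. If it takes $(0,t)$ to $(0,t')$, then $Aq(t)$ is parallel to $q(t')$. So $h_{t'}$ of the new sum $P(u)+P(v)$ is a fixed nonzero multiple of $h_t$ of the old sum.

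\begin{obs}\label{obs:proj}
Let $K$ be a convex polygon that meets $Y$ in the interval $[y_1,y_k]$. Let $m(y)=(c_1y+c_2)/(c_3y+c_4)$ be increasing, with positive denominator, on this interval. Then $m$ extends to a projective map that is finite on $K$ and keeps each point of $K$ on its side of $Y$.
\end{obs}

\begin{proof}
Use $(x,y)\mapsto(x,\,c_1y+c_2)/(c_5x+c_3y+c_4)$. If $c_3=0$, take $c_5=0$. Otherwise the pole of $m$ lies outside $K$, and we choose $c_5$ so that the denominator vanishes on a line through the pole that misses $K$.
\end{proof}

\section{Admissible Drawings}\label{sec:adm}

Throughout this section $G$ is an admissible drawing with $n$ vertices, and $y_1<\cdots<y_k$ are given. The outer cycle meets $Y$ in $r_1$ and $r_k$. A drawing $\Delta$ of the outer cycle as a convex polygon is \emph{compatible} if it keeps each vertex in $L$, $Y$, or $R$, realizes $y_1$ and $y_k$, and has no angle $\pi$ at a vertex on $Y$.

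\begin{prop}\label{prop:main}
For every compatible $\Delta$, the vertices of $G$ can be placed so that:
\begin{enumerate}[label=(\alph*)]
\item each vertex stays in $L$, $Y$, or $R$, and each $r_i$ meets $Y$ at $(0,y_i)$;
\item the outer cycle is a convex polygon with corners at the same vertices as $\Delta$, and the line through each of its edges meets $Y$ at the same point, possibly at infinity, as the corresponding line for $\Delta$;
\item every interior vertex is a convex combination, with positive coefficients, of its neighbours.
\end{enumerate}
For rational input, a rational placement can be computed in polynomial time.
\end{prop}

One cannot ask for $\Delta$ itself in (b). If an interior vertex in $R$ has three outer neighbours in $L$, then $\Delta$ and the crossing points determine three lines, which need not be concurrent.

We first normalize $\Delta$. Choose $c>y_k$ so that no line through an edge of $\Delta$ meets $Y$ in $(y_k,c]$, and apply Observation~\ref{obs:proj} with $m(y)=1/(c-y)$. Afterwards, the line through each edge of $\Delta$ that is disjoint from $Y$ meets $Y$ below $y_1$. It suffices to treat this case, because the same observation, applied to $m^{-1}$ and the polygon in (b), carries a solution back.

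We describe the construction for $L$. The construction for $R$ is its mirror image and has its own variables.

\subsection{Blocks}

A (left) \emph{stub} is an edge with exactly one end in $L$. We order the stubs from bottom to top as they cross a vertical line $Y'$ just to the left of $Y$. The \emph{height} $y(e)$ of a stub $e$ is $y_i$ if $r_i$ is $e$ or an end of $e$. By (A3), each $y_i$ is the height of some stub.

The lowest and highest stubs lie on the outer cycle. Let $\rho\in L$ be the end of the highest stub, and let $\Pi$ be the outer path in $L$ from $\rho$ to the end of the lowest stub. Write $P_\Delta(v)$ for the image under $P$ of the position of $v$ in $\Delta$. As we follow the left arc of $\Delta$ from top to bottom, its direction in these coordinates turns counterclockwise from $-q(y_k)$ to $q(y_1)$. By the normalization, each edge of $\Pi$, directed away from $\rho$, is therefore a positive multiple of some $q(t)$ with $t<y_1$.

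Root the block tree of $G[L]$ at $\rho$. For a block $B$, let $\rho_B$ be its vertex closest to $\rho$; we call $B$ a \emph{child} of $\rho_B$. If $\rho_B\ne\rho$, the \emph{parent} of $B$ is the block that contains $\rho_B$ and is not a child of it. Let $D(v)$ consist of $v$ and its descendants, and let $D(B)$ be the union of the sets $D(v)$ over $v\in B-\rho_B$. Let $I(v)$ and $I(B)$ be the sets of stubs with an end in $D(v)$ and $D(B)$, respectively.

A vertex $v$ is \emph{active} if $I(v)\neq\emptyset$. A block $B$ is \emph{outer} if $I(B)$ contains the lowest stub. A block that is not outer is \emph{tied below} if it has a parent $B_0$ and the sets $I(B)$ and $I(B_0)$ have the same lowest stub. We define \emph{tied above} in the same way, with highest stubs.

\begin{lem}\label{lem:blocks}
The sets $I(v)$ and $I(B)$ are intervals of stubs. Let $u_1,\ldots,u_p$ be the active vertices of $B-\rho_B$, numbered so that $I(u_1)<\cdots<I(u_p)$.
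\begin{enumerate}[label=(\arabic*)]
\item If $p\ge2$, then $\rho_B,u_1,\ldots,u_p$ occur in this order on the outer cycle of $B$.
\item If $B$ is outer, then $\Pi\cap B$ is a path from $\rho_B$ to $u_1$ with no active inner vertex.
\item If $B$ is not outer, then $D(B)$ consists of interior vertices, and $I(B)$ contains stubs of two different heights.
\item If $p=1$, then $B$ is not tied both below and above.
\end{enumerate}
\end{lem}

\begin{proof}
Each set $D(B)$, and each set $D(v)$ with $v\ne\rho$, is connected. Its complement in $L$ is connected and carries the highest stub. By planarity, the stubs of two disjoint connected sets cannot alternate along $Y'$. Hence the sets $I(\cdot)$ are intervals.

Each $u_j$ is joined to $Y'$ through $D(u_j)$, and $\rho_B$ is joined to $Y'$ through $\rho$ and the highest stub. These curves are disjoint and meet $B$ only at their starting points, which gives (1).

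If $B$ is outer, then $\Pi$ ends in $D(u_1)$, so $\Pi\cap B$ runs from $\rho_B$ to $u_1$. Suppose that an inner vertex $v$ of this path is active. Its curve to $Y'$ separates $\rho_B$ from $u_1$ in the region bounded by the outer cycle and $Y'$. This is impossible, since $B-v$ is connected. Thus (2) holds.

If $B$ is not outer, then $\Pi$ does not end in $D(B)$, and so it never enters $D(B)$. By (A1), $D(B)$ has two neighbours besides $\rho_B$. These lie outside $L$, and stubs that lead to different vertices have different heights. This gives (3).

In (4), suppose that $B$ is tied on both sides, with parent $B_0$. Then $B_0$ is not outer and $I(B_0)=I(u_1)$. The set $D(B_0)\setminus D(u_1)$ contains $\rho_B$, consists of interior vertices, and has no neighbours other than $\rho_{B_0}$ and $u_1$. This contradicts (A1).
\end{proof}

If $p\ge2$, the \emph{sides} of $B$ are the $p+1$ paths into which $\rho_B,u_1,\ldots,u_p$ divide its outer cycle. If $p=1$, then $B$ has one side, which is any path in $B$ from $\rho_B$ to $u_1$; we take $\Pi\cap B$ if $B$ is outer. In either case, $\Pi\cap B$ is a side of an outer block $B$. The inner vertices of all other sides are inactive interior vertices.

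\subsection{Placing the Active Vertices}

Let $B$ be a block, and let $d<n$ be its depth, so that $d$ increases by one from a parent to its child blocks. Let $s'$ be the height of the highest stub in $I(B)$. If $B$ is not outer, let $s$ be the height of the lowest stub in $I(B)$. If $B$ is outer, define $s<y_1$ by requiring that $P_\Delta(u_1)-P_\Delta(\rho_B)$ be a positive multiple of $q(s)$. In both cases $s<s'$. For a small parameter $\eta\ge0$, put
\[
\alpha=\begin{cases}q(s)&\text{if $B$ is outer,}\\ q(s+(n-d)\eta^2)&\text{otherwise,}\end{cases}
\qquad\beta=q(s'-(n-d)\eta^2).
\]
The block $B$ has its own coefficients $\lambda_1,\ldots,\lambda_p$ and $\mu_1,\ldots,\mu_p$, subject to the following rules:
\begin{itemize}
\item $\lambda_p=0$ if $B$ is tied above;
\item $\mu_1=0$ if $B$ is outer or tied below;
\item $\mu_j=\eta\lambda_{j-1}/j$ for $3\le j\le p$.
\end{itemize}
All remaining coefficients are \emph{variables}. With two further variables $\lambda_0$ and $\mu_0$ for the root, we define, from the root downwards,
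\begin{align}
P(\rho)&=\lambda_0\,q(y_1-1)+\mu_0\,q(y_k+1),\notag\\
P(u_j)&=P(\rho_B)+(\lambda_j+\cdots+\lambda_p)\,\alpha+(\mu_1+\cdots+\mu_j)\,\beta.\label{eq:place}
\end{align}
For an outer block, $P(u_1)-P(\rho_B)$ is a multiple of $q(s)$. We place the inner vertices of $\Pi\cap B$ so that this path is a translated and scaled copy of $P_\Delta(\Pi\cap B)$.

All these positions are linear in the variables. Suppose that the variables are positive. Then all these points have $a>0$, and each edge of $\Pi$ has the same direction as in $P_\Delta$. Also $P(u_j)\ne P(\rho_B)$, where the case $p=1$ uses Lemma~\ref{lem:blocks}(4).

The \emph{directions at} an active vertex $u$ are the vectors $q(y(e))$ for the stubs $e$ at $u$, and the vectors $P(v)-P(u)$ for the sides with ends $u$ and $v$.

\begin{lem}\label{lem:hull}
Suppose that the variables depend on $\eta$ and have positive finite limits as $\eta\to0$. Then, for all small $\eta>0$, the directions at every active interior vertex positively span the plane.
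\end{lem}

\begin{proof}
Let the vertex be $u=u_j$ in the block $B$. We work in the basis $\alpha,\beta$ of $B$. Call a direction at $u$ \emph{forward} if it comes from a stub or from a side of a child of $u$. There is at least one forward direction. No child of $u$ is outer, so each forward direction is a positive multiple of some $q(t)$ with $s\le t\le s'$. After scaling, it is therefore $x\alpha+x'\beta$ with $x+x'=1$ and $x,x'\ge-O(\eta^2)$.

Suppose that $j=1$. Then $B$ is not outer, since $u$ is interior. The lowest stub of $I(B)$ either is at $u$ or belongs to a child $B'$ of $u$ that is tied below. In the latter case, $\mu_1=0$ in $B'$, so one side of $B'$ leaves $u$ along the vector $\alpha$ of $B'$. The block $B'$ has the same value of $s$ as $B$ and greater depth. In both cases we obtain a forward direction
\[
f^-=(1+\xi)\alpha-\xi\beta,\qquad 0<\xi=O(\eta^2).
\]
In the same way, if $j=p$, there is a forward direction $f^+=-\xi'\alpha+(1+\xi')\beta$ with $0<\xi'=O(\eta^2)$.

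If $j\in\{1,p\}$, then $P(\rho_B)-P(u)$ is a direction at $u$. It is nonzero, and both of its coordinates are nonpositive. So it suffices to find two directions whose cone contains $\alpha$ and $\beta$ in its interior. We take:
\begin{itemize}
\item $f^-$ and $f^+$, if $p=1$;
\item $f^-$ and $P(u_2)-P(u_1)=-\lambda_1\alpha+\mu_2\beta$, if $j=1<p$;
\item $f^+$ and $P(u_{p-1})-P(u_p)=\lambda_{p-1}\alpha-\mu_p\beta$, if $j=p>1$.
\end{itemize}
These pairs work for small $\eta$, because $\mu_2/\lambda_1$ and $\lambda_{p-1}/\mu_p$ are bounded away from zero.

If $1<j<p$, the two sides of $B$ at $u$ have directions $g=\alpha-\kappa\beta$ and $g'=-\alpha+\kappa'\beta$, where $\kappa=\mu_j/\lambda_{j-1}$ and $\kappa'=\mu_{j+1}/\lambda_j=\eta/(j+1)$. The number $\kappa$ equals $\eta/j$ if $j\ge3$, and it has a positive limit if $j=2$. For any forward direction $f=x\alpha+x'\beta$, the determinants
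\[
\det(g,f)=\kappa x+x',\qquad \det(f,g')=\kappa'x+x',\qquad \det(g',g)=\kappa-\kappa'
\]
are all positive for small $\eta$. Hence $g$, $f$, and $g'$ positively span the plane.
\end{proof}

\subsection{The Balance Equations}

We now join the two sides. For each $i$, let $u\in L$ and $v\in R$ be the ends of the lowest left stub and the lowest right stub of height $y_i$, and put
\[
\sigma_i^-=h_{y_i}(P(u)+P(v)).
\]
Define $\sigma_i^+$ in the same way from the highest stubs of height $y_i$. If $r_i$ is an edge, the two numbers coincide, and we call them $\sigma_i$.

The points $(0,y_i)$ divide $Y$ into open \emph{gaps} $\gamma_0,\ldots,\gamma_k$. We say that $\gamma_i$ \emph{is an edge} if $r_i$ and $r_{i+1}$ are vertices joined by an edge. Our goal is to achieve the following.
\begin{enumerate}[label=(S\arabic*)]
\item If $r_i$ is an edge, then $\sigma_i=0$.
\item If $r_i$ is an interior vertex, then $\sigma_i^-<0$ unless $\gamma_{i-1}$ is an edge, and $\sigma_i^+>0$ unless $\gamma_i$ is an edge.
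\item If $r_1$ is a vertex, then $\sigma_1^->0$. If $r_k$ is a vertex, then $\sigma_k^+<0$.
\end{enumerate}

A \emph{state} is a gap or a vertex on $Y$. Let $Z$ be the space of real vectors that are indexed by the states and have sum zero. With the convention $\sigma_0^+=\sigma_{k+1}^-=0$, define $M\in Z$ by
\[
M(\gamma_i)=\sigma_{i+1}^--\sigma_i^+,\qquad M(r_i)=\sigma_i^+-\sigma_i^-.
\]
The numbers $\sigma_i^\pm$ are the partial sums of $M$, so the map $\sigma\mapsto M$ is a linear bijection onto $Z$. The vector $M$ is linear in the variables. We call the coefficient vector of a variable its \emph{column}.

For each vertex $r_i$ and each gap $\gamma$ adjacent to it, we add one or two \emph{slack variables}. Writing $\mathbf e$ for unit vectors, their columns are
\[
\mathbf e_\gamma-\mathbf e_{r_i}\quad\text{if $\gamma$ is bounded},\qquad
\mathbf e_{r_i}-\mathbf e_\gamma\quad\text{if $\gamma$ is unbounded or is an edge}.
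\]
The \emph{balance equations} state that the sum of all columns, each multiplied by its variable, is zero. Taking partial sums shows that a solution has $\sigma_i=0$ for every edge $r_i$. It also shows that, for a vertex $r_i$, the slack variable with column $\mathbf e_\gamma-\mathbf e_{r_i}$ contributes negatively to $\sigma_i^-$ if $\gamma=\gamma_{i-1}$, and positively to $\sigma_i^+$ if $\gamma=\gamma_i$. The other type contributes with the opposite signs, and there are no further contributions. Hence every positive solution satisfies (S1)--(S3).

We next compute the columns at $\eta=0$. Between two consecutive left stubs there is exactly one state: a gap if their heights differ, and a vertex otherwise. The states below and above all stubs are $\gamma_0$ and $\gamma_k$. Suppose that we translate, by $q(t)$, a subset of $L$ whose stubs form the interval from $e$ to $f$. Since $h_y(q(t))=t-y$, this changes $M$ by
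\begin{itemize}
\item $t-y(e)$ at the state just below $e$,
\item $y(f)-t$ at the state just above $f$, and
\item minus the length of $\gamma$ at each gap $\gamma$ between $y(e)$ and $y(f)$.
\end{itemize}
At $\eta=0$, the variable $\lambda_j$ of a block translates $D(u_1)\cup\cdots\cup D(u_j)$ by $q(s)$. The variable $\mu_j$, for $j\le2$, translates $D(u_j)\cup\cdots\cup D(u_p)$ by $q(s')$. Here we ignore the inactive vertices, which do not affect $M$. This gives the following.
\begin{enumerate}[label=(C\arabic*)]
\item Let $f$ be the highest stub of $I(u_j)$. The column of $\lambda_j$ is zero if $y(f)=s$. Otherwise it is positive only at the state just above $f$, and it is negative exactly at the gaps that meet the interval $(s,y(f))$.
\item Let $e$ be the lowest stub of $I(u_j)$, where $j\le2$. The column of $\mu_j$ is zero if $y(e)=s'$. Otherwise it is positive only at the state just below $e$, and it is negative exactly at the gaps that meet $(y(e),s')$.
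\item The column of $\lambda_0$ is positive at $\gamma_k$ and negative at all other gaps. The column of $\mu_0$ is positive at $\gamma_0$ and negative at all other gaps. Both vanish at vertices.
\end{enumerate}
So every nonzero column, including each slack column, has exactly one positive entry. We call the state of that entry the \emph{head} of the column. Let $H$ be the directed graph on the states that has an arc from the head of each column to every state where that column is negative.

\subsection{Existence of a Positive Solution}

\begin{lem}\label{lem:strong}
The graph $H$ is strongly connected.
\end{lem}

\begin{proof}
By (C3), $\gamma_0$ reaches every gap. Every vertex on $Y$ is reached from an adjacent bounded gap through a slack column. It remains to show that every state reaches $\gamma_0$.

Suppose not. Then there is a nonempty set $S$ of states that has no outgoing arc and does not contain $\gamma_0$. By (C3), it does not contain $\gamma_k$ either. Choose a state in $S$. Let $\gamma_{i-1}$ and $\gamma_j$ be the nearest gaps below and above it that are not in $S$. The slack columns show that all vertices among $r_i,\ldots,r_j$ are in $S$. They also show that these vertices are interior, and that no edge along $Y$ joins one of them to $r_{i-1}$ or $r_{j+1}$.

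Let $J$ be the interval of left stubs with heights in $[y_i,y_j]$. Every state between two consecutive stubs of $J$ is in $S$. Since $\gamma_{i-1},\gamma_j\notin S$, properties (C1) and (C2) give two rules for any block $B$.
\begin{itemize}
\item[($*$)] If $\lambda_l$ is a variable, and $J$ contains the highest stub of $I(u_l)$ and the stub after it, then $s\ge y_i$. In particular, $B$ is not outer.
\item[($**$)] If $\mu_l$ is a variable, and $J$ contains the lowest stub of $I(u_l)$ and the stub before it, then $s'\le y_j$.
\end{itemize}
Both rules also hold when the column is zero, since $s$ or $s'$ is then the height of a stub in $J$.

Let $v\in L$ be the deepest vertex with $J\subseteq I(v)$. We claim that if $B$ is a child of $v$ and $I(B)$ meets $J$, then $B$ is not outer and $I(B)\subseteq J$. There are three cases.
\begin{enumerate}
\item \emph{$J$ contains a stub above $I(B)$.} This stub lies in $I(v)$, so $B$ is not tied above and $\lambda_p$ is a variable. By ($*$), $B$ is not outer and $s\ge y_i$. Hence $I(B)\subseteq J$.
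\item \emph{$J$ contains a stub below $I(B)$.} Then $B$ is neither outer nor tied below, so $\mu_1$ is a variable. By ($**$), $s'\le y_j$. Hence $I(B)\subseteq J$.
\item \emph{$J\subseteq I(B)$.} By the choice of $v$, the interval $J$ meets both $I(u_l)$ and $I(u_{l+1})$ for some $l<p$. By ($*$), $B$ is not outer and $s\ge y_i$. So $J$ contains $I(u_1)$ and the lowest stub of $I(u_2)$. Now ($**$) for $\mu_2$ gives $s'\le y_j$, and again $I(B)\subseteq J$.
\end{enumerate}
This proves the claim. Let $W_L$ be the union of the sets $D(B)$ over these blocks $B$. Every stub in $J$ has an end in $W_L\cup\{v\}$, and every stub with an end in $W_L$ is in $J$. Define $v'\in R$ and $W_R$ in the same way.

Let $W$ consist of $W_L$, $W_R$, and the vertices among $r_i,\ldots,r_j$. All vertices of $W$ are interior, and its only possible neighbours outside $W$ are $v$ and $v'$. By (A1), $W$ is empty. So each of $r_i,\ldots,r_j$ is the edge $vv'$, and $i=j$ because $G$ is simple. Then there is no state between $\gamma_{i-1}$ and $\gamma_j$, a contradiction.
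\end{proof}

\begin{lem}\label{lem:solve}
At $\eta=0$, the columns positively span $Z$. For small $\eta$, the balance equations have a solution that tends to a strictly positive solution as $\eta\to0$.
\end{lem}

\begin{proof}
Let $\varphi$ be a function on the states such that $\langle\varphi,z\rangle\le0$ for every column $z$ at $\eta=0$. Then the value of $\varphi$ at the head of $z$ is at most a weighted average of its values at the states where $z$ is negative. So no arc of $H$ leaves the set on which $\varphi$ is maximal. By Lemma~\ref{lem:strong}, $\varphi$ is constant. Farkas' lemma now gives the first assertion.

In particular, the negative of the sum of all columns is a nonnegative combination of columns. This gives a strictly positive solution at $\eta=0$. Choose a basis of $Z$ among the columns, and keep all other variables fixed. The columns lie in $Z$ and depend polynomially on $\eta$, so for small $\eta$ we can solve for the basic variables, and the solution is continuous in $\eta$.
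\end{proof}

The spanning property has a second consequence, which we use to perturb drawings. In the next lemma, $P$ ranges over arbitrary maps $L\cup R\to\R^2$.

\begin{lem}\label{lem:flex}
Let $V$ be the space of maps $P$ such that $P(u)-P(v)$ is a multiple of $P_\Delta(u)-P_\Delta(v)$ for every outer edge $uv$ disjoint from $Y$. The linear map that takes $P\in V$ to the vector $(\sigma_i: r_i\text{ is an edge})$ is onto.
\end{lem}

\begin{proof}
By~\eqref{eq:proj}, the statement is not affected by the normalization of $\Delta$. At $\eta=0$ the columns span $Z$, and the slack columns contribute nothing to $\sigma_i$ when $r_i$ is an edge. So the other variables, with arbitrary signs, produce every vector $(\sigma_i)$. The maps that they define through~\eqref{eq:place}, extended by zero to the inactive interior vertices, belong to $V$.
\end{proof}

\subsection{Completing the Drawing}

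\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix a small $\eta>0$ for which Lemmas~\ref{lem:solve} and~\ref{lem:hull} apply on both sides. Map the active vertices and the outer vertices back to $L$ and $R$, and put each vertex $r_i$ at $(0,y_i)$. By (S1), each edge $r_i$ passes through $(0,y_i)$.

In the coordinates $P$, the edges of the left arc of the outer cycle have the same directions as for $\Delta$. So this arc is convex and has the corners and the intercepts required in (b). The same holds for the right arc. At $(0,y_1)$ and at $(0,y_k)$, the two arcs join either within a straight edge or, by~\eqref{eq:dir} and (S3), at a strictly convex corner. This proves (b).

Let $r_i$ be an interior vertex on $Y$. By~\eqref{eq:dir} and (S2), the cone spanned by its edges contains both vertical directions. By (A3), this cone also contains a direction into each side. So $r_i$ is in the interior of the convex hull of its neighbours.

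It remains to place the inactive interior vertices. Let $0<\delta<1$. An inner vertex $v$ of a side, with neighbours $v'$ and $v''$ on that side, is required to satisfy
\[
v=(1-\delta)\,\frac{v'+v''}{2}+\delta\cdot(\text{average of all neighbours of }v).
\]
Every other inactive interior vertex is required to be the average of its neighbours. By the maximum principle, this system has a unique solution. The solution keeps each vertex in the convex hull of the vertices already placed in its halfplane. Thus (a) holds, and (c) holds for the inactive vertices.

As $\delta\to0$, the inner vertices of each of these sides approach equally spaced points on the segment between its ends. Therefore, at an active interior vertex, the edges that begin sides or are stubs approach the directions of Lemma~\ref{lem:hull}, transported by the derivative of $P^{-1}$. Positive spanning is an open condition. So for small $\delta$, every such vertex is in the interior of the convex hull of its neighbours. This proves (c).

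For the running time, a positive solution at $\eta=0$ is found by linear programming. By Cramer's rule, the variables are then rational functions of $\eta$ whose degrees and coefficient lengths are polynomially bounded. Our requirements on $\eta$ depend only on the signs of the variables and of $2\times2$ determinants of directions. By Cauchy's root bound, these signs are constant for $0<\eta\le2^{-N}$, where $N$ is polynomial in the input length. We take $\eta=2^{-N}$ and then choose $\delta$ in the same way. The projective maps of Observation~\ref{obs:proj} are also found by linear programming.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Clearly (iii) implies (i), and (i) implies (ii) by Observation~\ref{obs:adm}. Assume (ii). Draw the outer cycle as any strictly convex polygon, choose a line through $r_1$ and $r_k$, and apply an affine map to obtain a compatible $\Delta$. Proposition~\ref{prop:main} and Theorem~\ref{thm:tutte}(a) give (iii) and the bound on the running time.
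\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
We adapt the argument of~\cite{Bose}, which perturbs the drawing and then rescales it. Write $p_i=(x_i,y_i)$, and take a strictly convex redrawing that realizes $y_1,\ldots,y_k$. An edge $r_i=uv$ crosses $Y$ at height $y_i+\sigma_i/(a(u)+a(v))$. By Lemma~\ref{lem:flex}, the derivative of these heights with respect to the vertices in $L\cup R$ is onto.

Let $\epsilon>0$ be small. By the implicit function theorem, the vertices in $L\cup R$ can be moved slightly so that each edge $r_i$ contains $(\epsilon x_i,y_i)$. Move each vertex $r_i$ to $(\epsilon x_i,y_i)$ as well. The drawing is still strictly convex, and dividing all $x$-coordinates by $\epsilon$ completes the proof.
\end{proof}

\section{Parallel Lines}\label{sec:par}

In this section we prove the positive half of Theorem~\ref{thm:lines}. A \emph{strip} is a \Fary\ drawing whose inner faces are triangles and whose outer cycle consists of two edges crossing $Y$ and two induced paths $\Pi^-\subseteq L$ and $\Pi^+\subseteq R$, each with at least two vertices. Strips are admissible by Observation~\ref{obs:adm}.

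\begin{lem}\label{lem:strip}
Let $T$ be a strip, and let $y_1<\cdots<y_k$ and $d^-,d^+>0$ be given. For some $\epsilon>0$ there is a continuous family of \Fary\ redrawings $\Gamma(\xi)$ of $T$, indexed by $\xi\in[-\epsilon,\epsilon]^{V(\Pi^-\cup\Pi^+)}$, with the following properties. Each $\Gamma(\xi)$ realizes $y_1,\ldots,y_k$, and it gives each vertex $v\in\Pi^\pm$ the $x$-coordinate $\pm d^\pm+\xi_v$. The boundary of $\Gamma(0)$ is a trapezoid.
\end{lem}

\begin{proof}
Apply Proposition~\ref{prop:main} to a rectangle $\Delta$ that has $\Pi^-$ and $\Pi^+$ on its vertical sides. The two paths are induced, so Theorem~\ref{thm:tutte}(b) gives a \Fary\ drawing. Its boundary is a trapezoid with vertical sides $\Pi^\pm$.

Apply a map~\eqref{eq:proj} in which $A$ is a positive multiple of the identity and $c$ is horizontal. Such a map fixes $Y$ pointwise, and we can choose it so that $a=1/d^\pm$ on $\Pi^\pm$. All values of $a$ remain positive, since on each side $a$ is smallest on $\Pi^\pm$. The result is $\Gamma(0)$.

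Consider the space $V$ of Lemma~\ref{lem:flex}. For every element of $V$, the coordinate $a$ is constant on $\Pi^-$ and on $\Pi^+$. Two elements of $V$ have $\sigma_i=0$ for all edges $r_i$: the coordinates of $\Gamma(0)$, and the map equal to $(1,0)$ on $L$ and $(-1,0)$ on $R$. Their pairs of constants, $(1/d^-,1/d^+)$ and $(1,-1)$, are linearly independent. Hence the map of Lemma~\ref{lem:flex} is still onto on the subspace $V_0$ on which both constants vanish.

Given a small $\xi$, change $a$ on $\Pi^-\cup\Pi^+$ as required. Then restore the equations $\sigma_i=0$ by adding an element of $V_0$, chosen by a fixed linear right inverse. The total change is continuous in $\xi$ and vanishes at $\xi=0$, so the drawing remains plane for small $\xi$.
\end{proof}

Let $\A$ consist of the vertical lines $\ell_1,\ldots,\ell_t$ with $x$-coordinates $x_1<\cdots<x_t$, and let $G$ be an $\A$-simple \Fary\ drawing.

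\paragraph{Cutting into strips.}
Enclose $G$ in an axis-parallel rectangle whose interior meets all the lines. For each $j<t$, choose a vertical segment between $\ell_j$ and $\ell_{j+1}$ that contains no vertex, and follow it from the bottom of the rectangle to the top. Every edge that we meet has an end strictly between the two lines, since otherwise it would meet both. Instead of crossing the edge, we follow it closely to that end, pass through the vertex, and return along the other side of the edge.

The resulting curve meets $G$ only in vertices, and it contains a simple polygonal path from bottom to top. Add these paths and the rectangle to $G$, with vertices at their ends and bends. Then triangulate the rectangle without adding further vertices, and call the result $T$. The new elements of the traces receive arbitrary target positions in the correct order.

For $1\le j<t$, let $\Pi_j$ be a shortest path of $T$ that joins the bottom to the top and lies strictly between $\ell_j$ and $\ell_{j+1}$. This path is induced. Let $\Pi_0$ and $\Pi_t$ be the vertical edges of the rectangle. The part $T_j$ of $T$ between $\Pi_{j-1}$ and $\Pi_j$ is a strip with respect to $\ell_j$, and it contains the whole trace on $\ell_j$.

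\paragraph{Joining the strips.}
Put $m_0=x_1-1$, $m_t=x_t+1$, and $m_j=(x_j+x_{j+1})/2$ for $1\le j<t$. Let $\xi$ assign a number $\xi_v\in[-\epsilon,\epsilon]$ to each vertex of $\Pi_1,\ldots,\Pi_{t-1}$, and put $\xi_v=0$ on $\Pi_0$ and $\Pi_t$. Lemma~\ref{lem:strip} gives drawings $\Gamma_j(\xi)$ of the strips $T_j$ that realize the targets on $\ell_j$. In these drawings, each $v\in\Pi_i$ has $x$-coordinate $m_i+\xi_v$.

Choose $\epsilon$ so small that $\Gamma_j(\xi)$ meets no line of $\A$ other than $\ell_j$. We also require that the line through its top edge lie above the line through its bottom edge over the whole interval $[m_{j-1}-\epsilon,m_j+\epsilon]$. Let $Y_j(v,\xi)$ be the $y$-coordinate of $v$ in $\Gamma_j(\xi)$.

For a large number $N$, apply to $\Gamma_j(\xi)$ the shear
\[
(x,y)\mapsto\bigl(x,\;y+(-1)^jN(x-x_j)\bigr),
\]
which fixes $\ell_j$ pointwise. Since $m_j-x_j=x_{j+1}-m_j$, the two copies of a vertex $v\in\Pi_j$ coincide after shearing if and only if
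\[
\xi_v=\frac{(-1)^j}{2N}\bigl(Y_{j+1}(v,\xi)-Y_j(v,\xi)\bigr).
\]
For large $N$, the right-hand sides define a continuous map of the cube of all $\xi$ into itself. By Brouwer's theorem this map has a fixed point. We obtain a placement of $T$ that realizes all targets and in which every triangle has its original orientation.

It remains to check that the outer cycle is drawn as a simple polygon. Its left and right sides are vertical segments, and its top and bottom paths are $x$-monotone. Outside the intervals $[m_j-\epsilon,m_j+\epsilon]$, $1\le j<t$, the top path is above the bottom path, since both belong to a single strip there. Within such an interval, each of the two paths is the minimum (for even $j$) or the maximum (for odd $j$) of the two linear functions given by its edges in $T_j$ and $T_{j+1}$. This holds because the slopes of these edges are $\pm N+O(1)$. By the choice of $\epsilon$, the top path is above the bottom path here too.

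A piecewise linear map of a disc that is injective on the boundary and preserves the orientation of every triangle is injective, by the usual degree argument. So we have a \Fary\ drawing of $T$. Deleting the added vertices and edges shows that $G$ is $\A$-free.\qed

\section{Crossing Lines}\label{sec:cross}

We now prove the negative half of Theorem~\ref{thm:lines}. We use the following fact repeatedly.
\begin{quote}
($\dagger$) If the segments $vu$ and $vw$ both contain a zero of an affine function in their interiors, then this function has the same sign at $u$ and at $w$.
\end{quote}
A \emph{fan} is a drawing of $K_{2,5}$ with \emph{hubs} $u=(-f,g)$ and $w=(g',-f')$, where $f,g,f',g'>0$, and with vertices $v_0,\ldots,v_4$ in the open first quadrant. We write $(0,a_i)$ and $(b_i,0)$ for the points at which $uv_i$ and $wv_i$ cross the axes.

\begin{lem}\label{lem:fan}
Let $0<c\le1$ and $K\ge2/c$. There are sequences $1=a_0<\cdots<a_4$ and $1=b_0<\cdots<b_4$ such that every fan with these crossing points and with $g\ge cf-1$ and $g'\ge cf'-1$ satisfies
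\[
g>K(1+f),\qquad g'>K(1+f'),\qquad v_0\in(0,1/K)^2.
\]
\end{lem}

\begin{proof}
For $i=1,\ldots,4$, let $(a_i,b_i)$ be $(2K,2)$, $(3K,3K^2)$, $(4K^3,4K^2)$, and $(N,N)$, where $N$ is large in terms of $c$ and $K$. By ($\dagger$), applied to $x/b_i+y/a_i-1$, the two inequalities
\[
g>a_i+f\,a_i/b_i\qquad\text{and}\qquad g'>b_i+f'\,b_i/a_i
\]
are equivalent. Call $i$ \emph{near} if they hold. If $j$ is near and $i<j$, then $i$ is near: use the first inequality if $a_j/b_j\ge a_i/b_i$, and the second otherwise.

Suppose that $2$ is not near. Then $3$ is not near either, so
\[
cf-1\le g\le3K+f/K\qquad\text{and}\qquad cf'-1\le g'\le4K^2+f'/K.
\]
Since $1/K\le c/2$, the numbers $f,g,f',g'$ are at most some $C$ that depends only on $c$ and $K$. Take $N>2C$. Then the line through $u$ and $(0,N)$ meets the first quadrant only above the diagonal, and the line through $w$ and $(N,0)$ meets it only below the diagonal. Both lines contain $v_4$, a contradiction.

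So $1$ and $2$ are near, which gives the bounds on $g$ and $g'$. The line through $u$ and $(0,1)$ then has slope less than $-K$, so $v_0$ has $x$-coordinate less than $1/K$. The same argument with $w$ bounds its $y$-coordinate.
\end{proof}

Let $o$ be a node of $\A$, lying on $d\ge2$ lines. These lines divide the plane into $2d$ open sectors. We give a drawing, and targets on these $d$ lines, that cannot be realized with every vertex in its original sector. This suffices, because we can shrink the drawing and the targets towards $o$ until they avoid all other lines of $\A$.

\paragraph{Two lines.}
Choose affine coordinates in which the two lines are the axes. Put $u=(-1,1)$, $w=-u$, $z=(-\frac12,\frac12)$, $z'=-z$, and, for $0\le i\le4$, put $v_i=(i+1,i+1)$ and $v_i'=-v_i$. Join $u$ and $w$ to all $v_i$ and $v_i'$, and join $z$ and $z'$ to $v_0$ and $v_0'$. This is a \Fary\ drawing in which every edge crosses exactly one axis.

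For the fan on $u,w,v_0,\ldots,v_4$, use the targets of Lemma~\ref{lem:fan} with $c=1$ and $K=10$. Let $zv_0$ cross at $(0,\frac12)$, and let $zv_0'$ cross at $(-\frac14,0)$. The remaining targets are defined by symmetry about the origin. The order along each axis is preserved.

Suppose that these targets are realized. By ($\dagger$) for $v_0'$, either $x+y\ge-1$ at both $u$ and $w$, or $x+y<-1$ at both. After reflecting the drawing in the origin and relabelling if necessary, we may assume the former. Then Lemma~\ref{lem:fan} applies, and $v_0\in(0,\frac1{10})^2$.

Write $v_0'=(-X,-X')$. The edge $uv_0'$ passes through $(-1,0)$, so $|X-1|=X'|1-f|/g\le X'/10$. In the same way, $|X'-1|\le X/10$. Hence $X,X'\in[\frac89,\frac{10}9]$. The function $-4x+2y-1$ vanishes at both crossing points of the edges at $z$. It is negative at $v_0$, and at $v_0'$ it is at least $\frac{32}9-\frac{20}9-1>0$. This contradicts ($\dagger$).

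\paragraph{Three or more lines.}
Take four consecutive sectors, and choose a ray $R_i$ from $o$ inside the $i$th of them. Draw a fan $F$ with hubs on $R_1$ and $R_3$ and with its other five vertices on $R_2$. Draw a second fan $F'$ with one hub on $R_2$, further from $o$ than the vertices of $F$ on that ray, and the other hub on $R_4$. The five other vertices of $F'$ lie on $R_3$. The one closest to $o$, which plays the role of $v_0$ in $F'$, is the hub $u$ of $F$. This is a \Fary\ drawing in which every edge crosses exactly one line.

For each fan, choose the targets of its two edges at $v_0$. Then use affine coordinates with origin $o$ in which these targets are $(0,1)$ and $(1,0)$. A third line through $o$ passes through the second and fourth quadrants. So the sectors of the two hubs satisfy $g\ge cf$ and $g'\ge cf'$ for some $0<c\le1$, and Lemma~\ref{lem:fan} applies for every large $K$.

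First fix the targets of $F$ by that lemma. They force the hub $u$ to lie outside a fixed neighbourhood $U$ of $o$. Next choose the first targets of $F'$, placing the one on the half-line shared by the two fans beyond all targets of $F$. Finally, apply the lemma to $F'$ with $K$ so large that its vertex $v_0=u$ is forced into $U$. No drawing satisfies both requirements. This completes the proof of Theorem~\ref{thm:lines}.\qed

\section{Open Problems}

Theorem~\ref{thm:convex} shows that the space of strictly convex redrawings that realize a given sequence $y_1,\ldots,y_k$ is nonempty. We have not been able to decide whether it is connected, or even contractible. Connectedness would give convex morphs that keep the whole trace fixed.

The proof for parallel lines uses a fixed point theorem, and it gives neither rational coordinates nor a bound on the running time. Can such a drawing be found in polynomial time, as in Theorem~\ref{thm:convex}?

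Finally, the two theorems cannot be combined for three parallel lines, because the highest trace points of a convex drawing lie on a concave curve. We do not know whether they can be combined for two.

\end{document}
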